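# A direct proof of existence and uniqueness for the Zakai equation with jump-diffusion observations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ceci and Colaneri proved that the unnormalized filter of a correlated jump-diffusion system with common jumps is the unique measure-valued solution of its Zakai equation. We give a short direct proof under weaker hypotheses. Uniqueness follows by applying Itô's formula to $w^2/u$, where $w$ and $u$ are Gaussian smoothings of the difference and the sum of two solutions. The proof uses no Kushner–Stratonovich equation, martingale problem or dual equation.

## 1. Previous results and what is new

The theorem in question is that of Ceci and Colaneri [5, Theorems 3.6 and 4.7], in the arXiv numbering. They derive the Zakai equation from the Kushner–Stratonovich (KS) equation of [4]. For uniqueness they normalize a solution and pass to a filtered martingale problem, whose uniqueness is obtained in [4] from the theory of Kurtz and Ocone [12]. I know of no other proof in this generality.

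Two other methods are available for related models.

- **Duality** requires a regular solution of a backward equation [1]. Crisan and Pardoux [7] use a backward SPDE for correlated diffusions with bounded smooth coefficients. Xiong, Xu and Yang [15] allow unbounded coefficients, with independent noises. Neither paper treats jumps.
- **$L^2$ estimates** after Gaussian smoothing are used by Kurtz and Xiong [13], Qiao [14], and Calvia and Ferrari [3]. These control square-integrable densities. Here the initial law is a point mass, and with fully correlated noises the filter may never have a density.

**What is new** is the uniqueness proof in Section 4. It smooths the Vincze–Le Cam divergence
$$\int \frac{(d\xi-d\varrho)^2}{d\xi+d\varrho},$$
which is finite for all finite nonnegative measures. The jumps are handled by the inequality $2p\theta-p^2\le\theta^2$, and the diffusion by one integration by parts. The proof also removes these hypotheses of [5, Theorem 4.7]:

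- the uniform bound on the jump rates or on the first moments of the jump kernels;
- all continuity, Lipschitz and growth conditions on the jump coefficients;
- the equivalence of the jump intensities of the competing solution and the filter;
- positivity of the signal's diffusion coefficient.

Several ingredients have precedents. Gaussian smoothing comes from [13], and the cancellations in Lemma 4 are commutator estimates in the spirit of [8]. Convex functions of the ratio of two solutions are used for Fokker–Planck equations in [2, Chapter 9]. The relative entropy between two filters is known to be a supermartingale [6].

The existence proof in Section 3 is a short arrangement of known ideas: the product argument of [10], and conditioning on the Brownian path as in [9, Lemma A.1]. No result of [4] or [5] is used.

## 2. The theorem

On a filtered space $(\Omega,(\mathcal F_t)_{t\le T},P)$ satisfying the usual conditions, let the real processes $X,Y$ solve
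$$
\begin{aligned}
dX_t&=b_0(t,X_t)\,dt+\sigma_0(t,X_t)\,dW^0_t+\int K_0(t,X_{t-};\zeta)\,N(dt,d\zeta),\\
dY_t&=b_1(t,X_t,Y_t)\,dt+\sigma_1(t,Y_t)\,dW^1_t+\int K_1(t,X_{t-},Y_{t-};\zeta)\,N(dt,d\zeta),
\end{aligned}
$$
with $(X_0,Y_0)=(x_0,y_0)$. The Brownian motions have correlation $\rho\in[-1,1]$, and $N$ is a Poisson measure with σ-finite intensity $\nu(d\zeta)\,dt$. The coefficients are measurable and $\sigma_1>0$.

Let $(\mathcal Y_t)$ be the usual augmentation of the filtration of $Y$. The filter $\pi$ is the càdlàg version of the conditional law of $X_t$ given $\mathcal Y_t$. It also gives the conditional law at $\mathcal Y$-stopping times.

Let $m(dt,dz)$ be the jump measure of $Y$, and put $m^D_t=m((0,t]\times D)$ for Borel $D\subset\mathbb R$.

We regard all coefficients as functions of $x$, suppressing the arguments $t$ and $Y_{t-}$. Put
$$
b=b_0,\quad \sigma=\sigma_0,\quad h=b_1/\sigma_1,\quad
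\Lambda=\nu\{K_0\ne0\text{ or }K_1\ne0\},\quad \kappa=1+|b|+\sigma^2+\Lambda,
$$
and define
$$
\begin{aligned}
Af&=bf'+\tfrac12\sigma^2f'', &
Lf&=\partial_tf+Af+\int[f(\cdot+K_0)-f]\,d\nu,\\
Bf&=hf+\rho\sigma f', &
\Gamma^Df&=\int_{\{K_1\in D\setminus\{0\}\}}f(\cdot+K_0)\,d\nu,\qquad \Gamma=\Gamma^{\mathbb R}.
\end{aligned}
$$

### Hypotheses

**(H1)** $E\int_0^T\big[\kappa(X_t)+|h(X_t)|+\pi_t(|h|)^2\big]\,dt<\infty$.

Then $Y$ has finitely many jumps. Let $J_t=\sum_{s\le t}\Delta Y_s$ and $W_t=W^1_t+\int_0^th(X_s)\,ds$, so that
$$Y_t=y_0+J_t+\int_0^t\sigma_1(s,Y_s)\,dW_s. \tag{1}$$
In particular, $W=\int\sigma_1^{-1}\,d(Y-J)$ is $\mathcal Y$-adapted. Put
$$I_t=W_t-\int_0^t\pi_s(h)\,ds,\qquad \gamma_t(D)=\pi_{t-}(\Gamma^D1).$$
The first assertion of Lemma 1 below, with $f=1$, shows that under $(P,\mathcal Y)$ the measure $m$ has compensator $\gamma_t(dz)\,dt$. With Lévy's theorem, it also shows that $I$ is a Brownian motion.

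**(H2)** There is a kernel $\eta_t(dz)=\eta(t,Y_{t-},dz)$ equivalent to $\gamma_t$, with $E\int_0^T\eta_t(\mathbb R)\,dt<\infty$, such that the positive local martingale
$$
Z=\mathcal E\Big(-\int\pi_s(h)\,dI_s+\iint\Big(\frac{d\eta_s}{d\gamma_s}(z)-1\Big)\big(m(ds,dz)-\gamma_s(dz)\,ds\big)\Big)
$$
is a martingale.

Define $dP_0=Z_T\,dP$ on $\mathcal Y_T$, and the unnormalized filter $\varrho_t=\pi_t/Z_t$. By Girsanov's theorem, under $(P_0,\mathcal Y)$ the process $W$ is a Brownian motion and $m$ has compensator $\eta_t(dz)\,dt$. Write $\tilde m=m-\eta_t(dz)\,dt$, and $E_0$ for expectation under $P_0$.

**(H3)** The functions $b_0$, $\sigma_0$ and $b_1/\sigma_1$ are locally Lipschitz and of linear growth in $x$, uniformly for $t\le T$ and $y$ in bounded sets.

**(H4)** $(\mathcal Y_t)$ is the usual augmentation of the filtration generated by $W$ and $m$.

### Solutions

A *solution* is a $\mathcal Y$-adapted, weakly càdlàg process $\xi$ of finite nonnegative measures on $\mathbb R$ with the following properties.

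1. Almost surely, $\int_0^T[\xi_t(\kappa)+\xi_t(|h|)^2]\,dt<\infty$.
2. For almost every $(t,\omega)$, the measure $D\mapsto\xi_{t-}(\Gamma^D1)$ is absolutely continuous with respect to $\eta_t$. We write $\xi^z_t(f)$ for a predictable density satisfying $\xi_{t-}(\Gamma^Df)=\int_D\xi_t^z(f)\,\eta_t(dz)$.
3. For every $f\in C_b^{1,2}([0,T]\times\mathbb R)$,
$$
\begin{aligned}
\xi_t(f)={}&f(0,x_0)+\int_0^t\xi_s(Lf)\,ds+\int_0^t\xi_s(Bf)\,dW_s\\
&+\int_0^t\!\!\int\big[\xi^z_s(f)-\xi_{s-}(f)\big]\,\tilde m(ds,dz).
\end{aligned}\tag{2}
$$

This is [5, Definition 4.3]; in the notation used there, $\Gamma^Df=\lambda\phi(D)f+\bar Lf(D)$. All integrals exist, because $\xi_t(1)$ is pathwise bounded and $\xi(|\sigma|)^2\le\xi(1)\xi(\sigma^2)$. Here and below, jointly measurable densities are obtained as limits of ratios along dyadic partitions.

Equation (2) says that at a jump of $Y$ of size $z$, the value $\xi(f)$ is replaced by $\xi^z(f)$, while between jumps
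$$d\xi(f)=\big[\xi((L-\Gamma)f)+\eta(\mathbb R)\xi(f)\big]dt+\xi(Bf)\,dW. \tag{3}$$

> **Theorem.** Under (H1)–(H4), $\varrho$ is a solution, and every solution is indistinguishable from $\varrho$.

Existence does not use (H3). Uniqueness uses (H4) only through the fact that $\varrho$ is a solution.

### The hypotheses of [5, Theorem 4.7] imply ours

Condition (H1) follows from Assumption 2.1 of [5] and its integrability condition on $b_1/\sigma_1$. Condition (H2) is Assumptions 3.1 and 3.2.

Assumption C.1 makes $b_0,\sigma_0,b_1,\sigma_1$ continuous, locally Lipschitz in space, and of linear growth. Then $\sigma_1$ is bounded away from zero on compact sets, which gives (H3).

Under the same assumption, (1) has a pathwise unique solution. It is obtained by truncating $\sigma_1$ and using Picard iteration, so it is adapted to the filtration of $(W,J)$. This gives (H4).

One qualification concerns the existence half taken alone. In [5] it is stated without Assumption C.1, and (H4) is inferred from (1) in the proof of Theorem 2.6. That inference requires $Y$ to be a strong solution of (1). I do not prove this for merely measurable $\sigma_1$, so in that case (H4) remains an explicit hypothesis.

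## 3. Existence

Fix $f\in C_b^{1,2}$. Let $(V,Q)$ denote any of the following pairs, each consisting of a process and an operator:
$$(1,0),\qquad (W,B),\qquad (m^D,\Gamma^D).$$

**Lemma 1.** *Under (H1), the process*
$$V_t\pi_t(f)-\int_0^t\big[V_s\pi_s(Lf)+\pi_s(Qf)\big]ds$$
*is a $(P,\mathcal Y)$-local martingale. If (H2) also holds, the same is true with $(\varrho,P_0)$ in place of $(\pi,P)$.*

*Proof.* By Itô's product rule,
$$V_tf(t,X_t)-\int_0^t(V_sLf+Qf)(s,X_s)\,ds$$
is a $(P,\mathcal F)$-local martingale. Stop it at the $\mathcal Y$-stopping time $\tau_n=\inf\{t:|V_t|\ge n\}\wedge T$. By (H1) the stopped process has an integrable supremum, so it is a martingale.

For every $\mathcal Y$-stopping time $\tau\le\tau_n$, conditioning now gives
$$
E[V_\tau\pi_\tau(f)]=V_0f(0,x_0)+\int_0^TE\Big[1_{\{s\le\tau\}}\big(V_s\pi_s(Lf)+\pi_s(Qf)\big)\Big]ds.
$$
This proves the first assertion, by the stopping-time characterization of martingales.

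Since $dP/dP_0$ equals $1/Z_\tau$ on $\mathcal Y_\tau$ and $1/Z_s$ on $\mathcal Y_s$, the same identity holds with $(E_0,\varrho)$ in place of $(E,\pi)$. ∎

From now on we work under $P_0$. We use two classical representation theorems [11, Theorems III.4.33 and III.4.37].

- **Itô.** A square-integrable functional of a Brownian motion $W$ equals its mean plus $\int_0^T\varphi\,dW$, with $\varphi$ predictable and square-integrable.
- **Jacod.** In the filtration generated by an initial σ-field and a marked point process, every local martingale starting at zero is the integral of a predictable function $H$ against the compensated point process. The function $|H|$ is locally integrable against the compensator.

**Lemma 2.** *Assume (H4). Let $R$ be a local martingale with $R_0=0$. If $[R,W]$ and all $[R,m^D]$ are local martingales, then $R=0$.*

*Proof.* Let $\mathcal H$ be the right-continuous filtration generated by $\mathcal Y_t\vee\sigma(W_s:s\le T)$. We first show that every $\mathcal Y$-local martingale $U$ with $[U,W]=0$ is an $\mathcal H$-local martingale.

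By localization, assume $E_0\sup_t|U_t|<\infty$. Let $F$ be a bounded functional of $W$. By Itô's theorem, $F_t=E_0[F\mid\mathcal Y_t]$ is a constant plus an integral against $W$. Hence $U_tF_t$ is a martingale, and
$$E_0[F(U_t-U_s)\mid\mathcal Y_s]=0\qquad(s<t).$$
A monotone class argument and right-continuity prove the claim.

The claim applies to $R$, because $[R,W]$ is a continuous local martingale of finite variation and so vanishes. It also applies to the finite-variation local martingales $m^D-\int\eta_s(D)\,ds$ and $[R,m^D]$. In particular, the $\mathcal H$-compensator of $m$ is still $\eta_t(dz)\,dt$.

By (H4), Jacod's theorem applies to $\mathcal H$ and gives $R=\iint H\,d\tilde m$. The $\mathcal H$-local martingale $[R,m^D]=\iint_DH\,dm$ has zero compensator, so
$$\int_0^t\!\!\int_DH(s,z)\,\eta_s(dz)\,ds=0\qquad\text{for all }t.$$
Let $D$ range over a countable generating algebra. It follows that $H=0$ almost everywhere for $\eta_t(dz)\,dt\,dP_0$, and hence $R=0$. ∎

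**Proof that $\varrho$ is a solution.** Properties 1 and 2 follow from (H1), (H2) and $\inf_tZ_t>0$. By Lemma 1 with $V=1$,
$$M_t=\varrho_t(f)-f(0,x_0)-\int_0^t\varrho_s(Lf)\,ds$$
is a local martingale.

For $V=W$ or $V=m^D$, expand $V\varrho(f)$ by the product rule and compare with Lemma 1. This shows that
$$[M,V]_t+\int_0^t\varrho_{s-}(f)\,dV_s-\int_0^t\varrho_s(Qf)\,ds \tag{4}$$
is a local martingale.

Let $M'$ be the sum of the two stochastic integrals in (2), with $\xi=\varrho$. If we replace $M$ by $M'$, then (4) becomes $\int\varrho_s(f)\,dW_s$ or $\iint_D\varrho^z_s(f)\,d\tilde m$, respectively. Both are local martingales.

Subtracting, we find that $[M-M',V]$ is a local martingale in each case. Lemma 2 gives $M=M'$, which is (2). ∎

## 4. Uniqueness

Let $\xi$ be a solution. Put
$$\mu_t=\xi_t+\varrho_t,\qquad \theta_t=\frac{d(\xi_t-\varrho_t)}{d\mu_t}\in[-1,1].$$
We must show that $\mu_t(\theta_t^2)=0$.

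For a Gaussian density $g$, define
$$u=\mu(g),\qquad w=\mu(\theta g),\qquad q=w/u,\qquad e(x)=\theta(x)-q,$$
and
$$r(g)=\mu(e^2\Lambda g)-\mu(e^2Ag)+\frac{\mu(eBg)^2}{\mu(g)}. \tag{5}$$
Since $\mu\ge\varrho$, both $u_t$ and $u_{t-}$ are strictly positive. Also $|e|\le2$.

### Itô's formula

**Lemma 3.** *The process $w_t^2/u_t$ is a local martingale plus $\int_0^t\alpha_s\,ds$, where*
$$\alpha\le\mu(\theta^2Lg)+r(g).$$

*Proof.* Let $\Phi(u,w)=w^2/u$, with $\Phi(0,0)=0$. Its first derivatives are $\Phi_w=2q$ and $\Phi_u=-q^2$. Half its Hessian is the quadratic form $(dw-q\,du)^2/u$.

At a jump of size $z$, the pair $(u,w)$ becomes
$$u^z=\xi^z(g)+\varrho^z(g),\qquad w^z=\xi^z(g)-\varrho^z(g).$$
We have $0\le\Phi(u^z,w^z)\le u^z$, so the jumps of $\Phi$ can be compensated. By (3) and Itô's formula, the drift of $\Phi=\Phi(u,w)$ is
$$
\begin{aligned}
\alpha={}&\mu\big((2q\theta-q^2)(L-\Gamma)g\big)+\eta(\mathbb R)\Phi+\frac{\mu(eBg)^2}{u}\\
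&+\int\big[\Phi(u^z,w^z)-\Phi\big]\eta(dz).
\end{aligned}
$$
The two terms $\eta(\mathbb R)\Phi$ cancel.

Put $p(z)=w^z/u^z$, with $0/0=0$. By the definition of the densities, for almost every time,
$$
\begin{aligned}
\int\Phi(u^z,w^z)\,\eta(dz)
&=\int\big(2p(z)w^z-p(z)^2u^z\big)\,\eta(dz)\\
&=\mu\Big(\int_{\{K_1\neq0\}}\big(2p(K_1)\theta-p(K_1)^2\big)\,g(\cdot+K_0)\,d\nu\Big)\\
&\le\mu(\theta^2\Gamma g).
\end{aligned}
$$
Since $2q\theta-q^2=\theta^2-e^2$, we obtain
$$\alpha\le\mu(\theta^2Lg)-\mu\big(e^2(L-\Gamma)g\big)+\frac{\mu(eBg)^2}{u}.$$
The lemma follows because
$$(L-\Gamma)g=Ag-\Lambda g+\int_{\{K_0\ne0,\,K_1=0\}}g(\cdot+K_0)\,d\nu\ \ge\ Ag-\Lambda g.\qquad∎$$

### The smoothing error

For $a\in\mathbb R$ and $0<\varepsilon\le1$, let
$$g_a(x)=(2\pi\varepsilon^2)^{-1/2}\exp\big(-(x-a)^2/(2\varepsilon^2)\big).$$
The next lemma concerns a single measure, with time and $\omega$ fixed.

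**Lemma 4.** *Let $\mu\neq0$ be a finite nonnegative measure, let $\theta$ be measurable with $|\theta|\le1$, and let $0\le\chi\in C_c^2(\mathbb R)$. Then*
$$\lim_{\varepsilon\to0}\int\chi(a)\frac{\mu(\theta g_a)^2}{\mu(g_a)}\,da=\mu(\chi\theta^2). \tag{6}$$
*Suppose also that $\mu(\Lambda)<\infty$ and that each $c\in\{b,\sigma,h\}$ satisfies*
$$|c(a)|\le K,\qquad|c(x)-c(a)|\le K|x-a|\qquad(a\in\operatorname{supp}\chi,\ x\in\mathbb R). \tag{7}$$
*Then $R_\varepsilon=\int\chi(a)\,r(g_a)\,da$ satisfies*
$$R_\varepsilon\le C\mu(1+\Lambda),\qquad\limsup_{\varepsilon\to0}R_\varepsilon\le0, \tag{8}$$
*where $C$ depends only on $K$ and $\chi$.*

*Proof.* By homogeneity, assume $\mu(1)=1$. On an auxiliary space with expectation $\mathbb E$, take $x$ with law $\mu$ and an independent standard normal variable $G$. Set $a=x+\varepsilon G$.

The pair $(x,a)$ has law $g_a(x)\,\mu(dx)\,da$, so conditional expectation given $a$ is
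$$\langle F\rangle=\mu(Fg_a)/\mu(g_a).$$
Thus $q(a)=\langle\theta\rangle$, $e=\theta(x)-q(a)$, and $\langle e\rangle=0$.

*Step 1: $e$ tends to zero.* Conditional expectation minimizes mean square error. Hence, for bounded continuous $\varphi$,
$$\mathbb Ee^2\le\mathbb E\big(\theta(x)-\varphi(a)\big)^2\longrightarrow\mu\big((\theta-\varphi)^2\big).$$
Such $\varphi$ are dense in $L^2(\mu)$, so $\mathbb Ee^2\to0$. The integral in (6) equals $\mathbb E[\chi(a)q(a)^2]$, and (6) follows.

*Step 2: integration by parts.* From now on $b,\sigma,h,\Lambda$ are evaluated at $x$, while $\chi$ and its derivatives are evaluated at $a$. Put $S=(x-a)/\varepsilon^2=-G/\varepsilon$. Since $\partial_ag_a=Sg_a=-\partial_xg_a$, we have
$$\partial_ae=-q'(a)=-\langle eS\rangle,\qquad Bg_a=(h-\rho S\sigma)g_a,$$
and
$$\chi Ag_a=\big(b\chi'+\tfrac12\sigma^2\chi''\big)g_a-\tfrac12\partial_a\big[(2b\chi+\sigma^2\chi'-S\sigma^2\chi)g_a\big].$$

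Insert these identities in (5) and integrate by parts in $a$. For fixed $\varepsilon$, all integrands have compact support in $a$ and are bounded by a multiple of $1+\Lambda(x)$, so Fubini's theorem applies. We get
$$
\begin{aligned}
R_\varepsilon={}&\mathbb E\big[e^2(\chi\Lambda-b\chi'-\tfrac12\sigma^2\chi'')\big]
+\mathbb E\big[\langle eS\rangle\langle e(2b\chi+\sigma^2\chi'-S\sigma^2\chi)\rangle\big]\\
&+\mathbb E\big[\chi\,(\langle eh\rangle-\rho\langle eS\sigma\rangle)^2\big].
\end{aligned}
$$
Expanding the square and using $\rho^2\le1$ gives $R_\varepsilon\le\mathbb E[T_1+T_2+T_3]$, where
$$
\begin{aligned}
T_1&=e^2\big(\chi\Lambda-b\chi'-\tfrac12\sigma^2\chi''\big),\\
T_2&=\big(2\chi\langle eb\rangle+\chi'\langle e\sigma^2\rangle\big)\langle eS\rangle+\chi\langle eh\rangle\langle e(h-2\rho S\sigma)\rangle,\\
T_3&=\chi\big(\langle eS\sigma\rangle^2-\langle eS\rangle\langle eS\sigma^2\rangle\big).
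\end{aligned}
$$

*Step 3: the negative powers of $\varepsilon$ cancel.* For a function $c$, write $\hat c=c(x)-c(a)$. Since $\langle e\rangle=0$, we have $\langle ec\rangle=\langle e\hat c\rangle$. Also, direct expansion shows that $T_3$ is unchanged when a function of $a$ is subtracted from $\sigma$. Therefore
$$
\begin{aligned}
T_2&=\big(2\chi\langle e\hat b\rangle+\chi'\langle e\,\widehat{(\sigma^2)}\rangle\big)\langle eS\rangle+\chi\langle e\hat h\rangle\langle e(h-2\rho S\sigma)\rangle,\\
T_3&=\chi\big(\langle eS\hat\sigma\rangle^2-\langle eS\rangle\langle eS(\hat\sigma)^2\rangle\big).
\end{aligned}
$$

Put $H=1+|G|$. For $a\in\operatorname{supp}\chi$ and $c\in\{b,\sigma,h\}$, condition (7) gives
$$|c|\le KH,\qquad|\hat c|\le K\varepsilon H,\qquad|\widehat{(\sigma^2)}|\le2K^2\varepsilon H^2,\qquad|S|\le H/\varepsilon.$$
Each product in $T_2$ and $T_3$ has at least as many hatted factors as factors $S$. Hence
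$$|T_2|+|T_3|\le C\langle|e|H^3\rangle^2\le C\langle e^2H^6\rangle.$$
Together with $|T_1|\le Ce^2(\Lambda+H^2)$, this yields
$$R_\varepsilon\le C\,\mathbb E\big[e^2(\Lambda(x)+H^6)\big].$$
The variable $\Lambda(x)+H^6$ is integrable and does not depend on $\varepsilon$. Since $|e|\le2$ and $e\to0$ in probability, (8) follows. ∎

### End of the proof

Fix $t\le T$ and $n>|y_0|$, and let
$$\tau=t\wedge\inf\Big\{s:\ |Y_s|+\int_0^s\mu_v(\kappa)\,dv\ge n\Big\}.$$
Then $\int_0^\tau\mu_s(\kappa)\,ds\le n$, and $|Y_{s-}|\le n$ for $s\le\tau$.

Fix $0\le\chi\in C_c^2$. By (H3), condition (7) holds on $[0,\tau]$ with a deterministic $K$. Indeed, the local Lipschitz bound covers $x$ within distance one of $\operatorname{supp}\chi$, and linear growth covers all other $x$.

For fixed $\varepsilon$, uniformly in $a\in\operatorname{supp}\chi$ and $s\le\tau$,
$$|\mu_s(\theta_s^2Lg_a)|+|r_s(g_a)|\le C_\varepsilon\,\mu_s(\kappa).$$
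For the last term of (5), this follows from the Cauchy–Schwarz bound $4\mu_s\big((h-\rho S\sigma)^2g_a\big)$, whose integrand is bounded. For the other terms it is immediate.

We may therefore localize the local martingale in Lemma 3, take expectations, and remove the localization by Fatou's lemma and dominated convergence. Since $w_0=0$,
$$E_0\,\frac{\mu_\tau(\theta_\tau g_a)^2}{\mu_\tau(g_a)}\le E_0\int_0^\tau\big[\mu_s(\theta_s^2Lg_a)+r_s(g_a)\big]ds.$$
Multiply by $\chi(a)$ and integrate in $a$. With $\chi_\varepsilon=\int\chi(a)g_a\,da$, we obtain
$$E_0\int\chi(a)\frac{\mu_\tau(\theta_\tau g_a)^2}{\mu_\tau(g_a)}\,da\le E_0\int_0^\tau\big[\mu_s(|L\chi_\varepsilon|)+R_\varepsilon(s)\big]ds.$$

Let $\varepsilon\to0$. On the left, use (6) and Fatou's lemma. On the right, $\chi_\varepsilon\to\chi$ in $C_b^2$ and $|Lf|\le2\kappa\|f\|_{C_b^2}$ for functions $f$ of $x$ alone. The term $R_\varepsilon$ is handled by (8) and the reverse Fatou lemma. Thus
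$$E_0\,\mu_\tau(\chi\theta_\tau^2)\le E_0\int_0^\tau\mu_s(|L\chi|)\,ds.$$

Finally, take $\chi(x)=\psi(x/k)$, where $0\le\psi\in C_c^2$ equals one near zero. As $k\to\infty$, we have $\chi\to1$, $|L\chi|\le C\kappa$, and $L\chi\to0$ wherever $\Lambda<\infty$. By dominated convergence the right side tends to zero, so $E_0\,\mu_\tau(\theta_\tau^2)=0$.

Hence $\xi_\tau=\varrho_\tau$ almost surely. Almost surely, $\tau=t$ for all large $n$, so $\xi_t=\varrho_t$. Right-continuity makes the two processes indistinguishable under $P_0$, and therefore under $P$. The theorem is proved. ∎

## 5. The Kushner–Stratonovich equation as a consequence

The proof above does not need the equivalence between uniqueness for the two filtering equations [5, Theorems 4.5 and 4.6]. For completeness we recall the standard normalization argument, which now gives KS uniqueness as a corollary.

A KS solution is an adapted càdlàg probability-valued process $p$, starting at $\delta_{x_0}$ and satisfying property 1, with the following dynamics. Between jumps of $Y$,
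$$dp(f)=\big[p((L-\Gamma)f)+p(\Gamma1)p(f)\big]dt+\big[p(Bf)-p(h)p(f)\big]\big(dW-p(h)\,dt\big).$$
At a jump of size $z$, the value $p(f)$ becomes the density at $z$ of $D\mapsto p_{t-}(\Gamma^Df)$ with respect to $D\mapsto p_{t-}(\Gamma^D1)$.

**Zakai uniqueness implies KS uniqueness.** Suppose, as in [5], that $D\mapsto p_{t-}(\Gamma^D1)$ is equivalent to $\gamma_t$, and hence to $\eta_t$. Let $c_0=1$, let $c$ be multiplied by $p^z(1)$ at a jump of size $z$, and between jumps let
$$dc=c\big[(\eta(\mathbb R)-p(\Gamma1))\,dt+p(h)\,dW\big]. \tag{9}$$
Then $c$ is positive and pathwise bounded. By the product rule, $cp$ satisfies (3), and $cp(f)$ jumps to $c_{t-}p^z(f)$. So $cp$ solves the Zakai equation, whence $cp=\varrho$ and $p=\pi$.

**The converse.** Let $\xi$ solve the Zakai equation, and put $\beta_k=\inf\{t:\xi_t(1)<1/k\}$. On $[0,\beta_k)$, set $c=\xi(1)$ and $p=\xi/c$. Taking $f=1$ gives (9) and its jump rule. The same product calculation, read backwards, shows that $p$ solves the KS equation there. In particular, $\pi$ solves it on $[0,T]$.

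Assume KS uniqueness up to stopping times, which is the form used in the proof of [5, Theorem 4.6]. Then $p=\pi$ on $[0,\beta_k)$. On this interval $c$ and $\varrho(1)$ solve the same linear equation, so $\xi=\varrho$.

If $\beta_k\le T$, the jump rule extends the equality to time $\beta_k$, and so $\varrho_{\beta_k}(1)\le1/k$. This is impossible for large $k$, since $\inf_t\varrho_t(1)>0$. Thus $\xi=\varrho$ on $[0,T]$.
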